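\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\tl}{\tau_{\rm lin}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{The phase transition and the performance of ERM in phase recovery over an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T\subset\R^n$ be any $\sigma$-compact set, and suppose that $x_0\in T$ is observed through noise-free gaussian measurements $y_i=\inr{a_i,x_0}^2$. We determine, up to absolute constants, how many measurements Empirical Risk Minimization needs in order to reach a given accuracy. The answer is given by a Hausdorff content in which the gaussian mean-width takes the place of the diameter. We also show that the passage from failure to success is always sharp: if it occurs at $N_0$ measurements, it is completed within a window of length $O(\sqrt{N_0})$.

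Both results hold for linear measurements as well. There they give a converse to Gordon's escape theorem for every $\sigma$-compact subset of the sphere, and show that the sharp phase transition known for convex cones does not require convexity.
\end{abstract}

\section{Introduction}

A basic question in phase recovery is how many quadratic measurements are needed to locate a vector that is known to lie in a given set. Let $T\subset\R^n$ be $\sigma$-compact, let $x_0\in T$, and let $a_1,a_2,\ldots$ be independent standard gaussian vectors. Given $y_i=\inr{a_i,x_0}^2$ for $i\leq N$, empirical risk minimization (ERM) returns a point of $T$ that minimizes $\sum_{i\leq N}(\inr{a_i,x}^2-y_i)^2$. Since there is no noise, the minimizers are the points that agree with the data, and the error of ERM is
$$
\Delta_N=\sup\big\{\|x-x_0\|_2\|x+x_0\|_2:\ x\in T,\ \inr{a_i,x}^2=y_i \mbox{ for } i\leq N\big\}.
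$$

Lecu\'e and Mendelson \cite{LM}, building on \cite{EM}, bounded this error using the set of directions
$$
T_R(x_0)=\left\{\frac{x-x_0}{\|x-x_0\|_2},\ \frac{x+x_0}{\|x+x_0\|_2}\ :\ x\in T,\ \|x-x_0\|_2\|x+x_0\|_2>R\right\}.
$$
In the noise-free case, their estimate says that $\Delta_N\leq R$ with high probability once $N$ exceeds a constant multiple of the squared gaussian mean-width of $T_R(x_0)$. For the unit ball of $\ell_1^n$ they matched the resulting rate by a comparison with Gelfand widths. This leaves two questions. Which parameter of a general set governs the error of ERM? And does ERM pass abruptly from failure to success as $N$ grows?

We answer both questions, in a formulation that covers several recovery problems at once. Let $Z$ be a $\sigma$-compact set of pairs $(u,v)$ of nonzero vectors in $\R^n$. Call $(u,v)$ {\it compatible} with $a$ if $\inr{a,u}\inr{a,v}=0$, and set
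$$
\tau(Z)=\min\{N\geq0:\ \mbox{no pair in $Z$ is compatible with all of } a_1,\ldots,a_N\}.
$$
Let $A(Z)\subset S^{n-1}$ consist of the directions $u/\|u\|_2$ and $v/\|v\|_2$ for $(u,v)\in Z$. There are three main examples.
\begin{description}
\item{1.} If $Z$ consists of the pairs $(x-x_0,x+x_0)$ with $x\in T$ and $\|x-x_0\|_2\|x+x_0\|_2>R$, then $\tau(Z)$ is the first $N$ for which $\Delta_N\leq R$, and $A(Z)=T_R(x_0)$. The case $R=0$ is exact recovery.
\item{2.} If $x_0$ ranges over $T$ as well, $\tau(Z)$ is the number of measurements needed for uniform recovery. For $R=0$ this means injectivity on $T$ up to sign.
\item{3.} If $Z=\{(u,u):u\in A\}$ for some $A\subset S^{n-1}$, then $\tau(Z)$ is the first $N$ for which the kernel of the matrix with rows $a_1,\ldots,a_N$ misses $A$. This is the linear problem, and we write $\tl(A)$ for $\tau(Z)$.
\end{description}

The linear problem has a long history. For a bounded set $E$ and a standard gaussian vector $g$, put $w(E)=\E\sup_{x\in E}\inr{g,x}$. Gordon's escape theorem \cite{Gor} shows that $\tl(A)\lesssim 1+w(A)^2$ with high probability. If $A$ is the intersection of the sphere with a closed convex cone, this is sharp, and Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} proved that $\tl(A)$ is concentrated around $w(A)^2$, with fluctuations $O(1+w(A))$; see also \cite{Sto,OT}. These converse results rest on duality or on conic integral geometry, and thus on convexity.

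Without convexity the mean-width is not the right parameter: a finite set can have a large mean-width, but one measurement excludes it. (For other ways in which the mean-width can overestimate the difficulty of a problem, see \cite{Men}.) A second classical sufficient condition is that $N$ exceeds a fractal dimension of the set; see \cite{Mat} and, for phaseless measurements, \cite{RT}. This is not sharp either, since a tiny cap has full dimension and is missed by most hyperplanes. In phase recovery, convexity is rarely available even when $T$ is convex, because the vectors that agree with the data form a union of up to $2^N$ affine subspaces.

The parameter that works for all sets combines the two conditions.

\begin{Definition}\label{def:D}
The width dimension $D(A)$ of a nonempty compact set $A\subset S^{n-1}$ is the infimum of all $M\geq1$ for which $A$ has a countable cover by subsets $A_i$ satisfying
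\begin{equation}\label{eq:cover}
\sum_i\left(\frac{w(A_i)}{\sqrt M}\right)^M\leq1 .
\end{equation}
If $A$ is $\sigma$-compact, $D(A)$ is the supremum over its compact subsets, and $D(\emptyset)=0$.
\end{Definition}

A cover that satisfies \eqref{eq:cover} for some $M$ satisfies it for every larger $M$. The trivial cover shows that $D(A)\leq\max\{1,w(A)^2\}$, and covers by small balls show that $D(A)\leq\max\{1,\dim_HA\}$. The width dimension can be much smaller than both (see Section \ref{sec:examples}).

Let $N_0(Z)$ be the smallest integer $N$ for which $Pr(\tau(Z)\leq N)\geq1/2$.

\vskip0.5cm
\noindent{\bf Theorem A.} There are absolute constants $c,C>0$ for which the following holds. Let $Z$ be nonempty and put $D=D(A(Z))$.
\begin{description}
\item{1.} If $N\geq CD$ then $Pr(\tau(Z)>N)\leq\exp(-N/4)$.
\item{2.} If $N\leq cD$ then $Pr(\tau(Z)\leq N)\leq2\exp(-cD)$.
\end{description}
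Moreover, $cD\leq N_0(Z)\leq CD$.
\vskip0.5cm

The first part is a union bound over the pieces of a cover. The substance is in the second part: if a random subspace misses a set, then this can always be explained by such a union bound. In that sense Theorem A is a gaussian relative of the expectation-threshold theorem of \cite{FKNP}, with no logarithmic loss. It also shows that discarding the signs of the measurements never costs more than a constant factor, that is, $N_0(Z)$ is equivalent to the median of $\tl(A(Z))$.

Applied to the first example, Theorem A identifies the error of ERM for every set and every target.

\begin{Corollary}\label{cor:ERM}
Let $\rho(M)=\inf\{R\geq0:D(T_R(x_0))\leq M\}$. There are absolute constants $c,C>0$ for which, with probability at least $1-3\exp(-cN)$,
$$
\rho(CN)\leq\Delta_N\leq\rho(cN).
$$
\end{Corollary}

Thus the fixed point $r_0$ of \cite{LM} becomes a two-sided estimate once the squared mean-width is replaced by the width dimension.

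The second main result is that the threshold is always sharp.

\vskip0.5cm
\noindent{\bf Theorem B.} There is an absolute constant $c>0$ for which, for every nonempty $Z$ and every $t>0$,
$$
Pr\big(|\tau(Z)-N_0(Z)|\geq t\big)\leq32\exp\left(-c\min\left\{\frac{t^2}{N_0(Z)},\,t\right\}\right).
$$
\vskip0.5cm

The bound depends neither on $n$ nor on the geometry of $Z$. Up to constants it is the bound obtained in \cite{ALMT} for convex cones and linear measurements, and the length $\sqrt{N_0}$ of the window cannot be improved. To our knowledge, neither theorem was known for general sets, even in the linear case.

Two limitations should be stated. The threshold is located only up to absolute constants, whereas for convex cones its exact position is known. And we treat real gaussian measurements without noise; the noise-dependent term in the bounds of \cite{LM} is not addressed.

The linear case of Theorem B is proved first, in Section \ref{sec:pre}. The idea is that a vector from a set of gaussian measure $p$ can be found in the span of $O(\log(e/p))$ gaussian vectors, so a rare and unusually informative measurement can be imitated by a few ordinary ones. This is inserted into an induction modelled on Talagrand's \cite{Tal}. Hypercontractivity was used for sampling by random subspaces in \cite{KR}.

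For Theorem A, the absence of a cheap cover gives a measure that is spread out, as in Frostman's lemma and in \cite{FKNP}. We couple this measure with a gaussian matrix so that small sets of large mean-width are dispersed by the matrix, at all scales simultaneously. The energy method from the theory of projections \cite{Mat} then produces a point in the kernel. Section \ref{sec:B} combines these results to prove Theorem B in general, and the article ends with examples.

\section{Preliminaries}\label{sec:pre}

We write $c,C,c_1,C_1,\ldots$ for positive absolute constants; those without an index may differ from one occurrence to the next. The notation $a\lesssim b$ means $a\leq Cb$, and $a\sim b$ means that $a\lesssim b\lesssim a$. The standard gaussian measure is $\gamma$, a gaussian matrix has independent standard entries, and $B(x,r)$ is a closed Euclidean ball. The mean-width $w$ is monotone, is unchanged by translating or closing a set, and does not increase under orthogonal projections.

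For $a\in\R^n$, let $Z[a]$ be the set of pairs in $Z$ that are compatible with $a$, and define $Z[a_1,\ldots,a_N]$ by iteration. These sets are $\sigma$-compact. The event $\{\tau(Z)>N\}$ is a projection of a $\sigma$-compact set, so it is Borel.

\subsection{Gaussian estimates}

We use the following standard facts; see \cite{LT,Ver} for the first three.

\begin{description}
\item{(F1)} (Sudakov) An $r$-separated subset of $E$ has at most $\exp(Cw(E)^2/r^2)$ points. In particular, $E$ is covered by that many balls of radius $r$ centred in $E$.
\item{(F2)} (Concentration) If $f$ is $L$-Lipschitz, then ${\rm Var}f(g)\leq L^2$ and, for every $\lambda$, $\E\exp(\lambda(f(g)-\E f(g)))\leq\exp(\lambda^2L^2/2)$.
\item{(F3)} (Chevet) If $\Gamma$ is a $k\times n$ gaussian matrix and $0\in E\subset B(0,r)$, then $\E\sup_{x\in E}\|\Gamma x\|_2\leq C(w(E)+r\sqrt k)$.
\item{(F4)} (Hypercontractivity, \cite{Nel}) Let $g,g'$ be jointly gaussian standard vectors with cross-covariance $\rho I$, where $0\leq\rho\leq1$. If $0\leq f\leq1$, then $\E f(g)f(g')\leq(\E f(g))^{2/(1+\rho)}$.
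\item{(F5)} (Brascamp--Lieb, \cite{BL}) A probability measure with a log-concave density with respect to $\gamma$ has covariance at most $I$.
\end{description}
We also use the Paley--Zygmund inequality: $Pr(X\geq\E X/2)\geq(\E X)^2/(4\E X^2)$ for $X\geq0$.

\subsection{Imitating a rare measurement}

Let $b_1,b_2,\ldots$ be independent standard gaussian vectors, independent of the $a_i$.

\begin{Lemma}\label{lem:sampling}
Let $B\subset\R^n$ be a Borel set with $\gamma(B)=p>0$. Let $J$ be the first $j\geq1$ for which some rational linear combination of $b_1,\ldots,b_j$ belongs to $B$. Then for $0<\lambda\leq c$,
$$
\E\exp(\lambda J)\leq(e/p)^{C\lambda}.
$$
\end{Lemma}

\proof
Let $B_j$ be the set of all $x$ for which $qx+\sum_{i\leq j}q_ib_i\in B$ for some rationals $q\neq0$ and $q_i$. Put $p_j=\gamma(B_j)$. The sets $B_j$ increase and $p_0\geq p$.

Condition on $b_1,\ldots,b_j$ and suppose that $p_j\leq1/2$. Set $\Lambda=\log(1/p_j)$, and choose positive rationals $q,q'$ with $q^2+q'^2=1$ and $1/(4\Lambda)\leq q'^2\leq1/(2\Lambda)$. Then $p_{j+1}\geq p_j+X$, where
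$$
X=\gamma\{x\notin B_j:\ qx+q'b_{j+1}\in B_j\}.
$$
Apply (F4) with $\rho=q$ and with $\rho=q'^2$. Since $2/(1+q)\geq1+q'^2/4$,
$$
\E X\geq p_j-p_j^{2/(1+q)}\geq(1-e^{-1/16})p_j
\quad\mbox{and}\quad
\E X^2\leq p_j^{2/(1+q'^2)}\leq ep_j^2 .
$$
By the Paley--Zygmund inequality, $p_{j+1}\geq(1+c_0)p_j$ with conditional probability at least $c_0$, for an absolute constant $0<c_0\leq1/2$. In that case call step $j+1$ successful.

If $p_j>1/2$, call step $j+1$ successful when $b_{j+1}\in B_j$. This has conditional probability at least $1/2$, and it implies that $J\leq j+1$.

There are at most $\log(1/p)/\log(1+c_0)$ successes of the first kind. Hence $J$ is stochastically dominated by a sum of at most $C\log(e/p)$ independent geometric variables with parameter $c_0$, and the claim follows.
\endproof

The next theorem bounds the number of additional {\it linear} measurements that exclude whatever survives $N$ measurements. We write $\tl'$ for $\tl$ computed with the sequence $(b_j)$.

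\begin{Theorem}\label{thm:induction}
There are absolute constants $C_1$ and $0<\lambda_0\leq1$ for which, for every $Z$, every $N\geq0$ and every $0<\lambda\leq\lambda_0$,
$$
\Phi_N(Z):=\E\exp\Big(\lambda\,\tl'\big(A(Z[a_1,\ldots,a_N])\big)\Big)\leq\frac{\exp(C_1\lambda^2N)}{Pr(\tau(Z)\leq N)}.
$$
\end{Theorem}

\proof
We use induction on $N$. For $N=0$, both sides equal $1$ if $Z$ is empty, and otherwise the right-hand side is infinite.

Let $N\geq1$ and set $f(a)=Pr(\tau(Z[a])\leq N-1)$. Then $\E f(g)=Pr(\tau(Z)\leq N)$, which we may assume is positive. With $K=\exp(C_1\lambda^2(N-1))$, the induction hypothesis reads
\begin{equation}\label{eq:IH}
\Phi_{N-1}(Z[a])\leq K/f(a)\qquad\mbox{for every } a.
\end{equation}

Fix $t>0$ for which $p_t=\gamma\{f\geq t\}$ is positive. Apply Lemma \ref{lem:sampling} to $\{f\geq t\}$, and let $b$ be the first rational combination of $b_1,\ldots,b_J$, in some fixed enumeration, that satisfies $f(b)\geq t$. If one of the two vectors in a pair is orthogonal to $b_1,\ldots,b_J$, then the pair is compatible with $b$. Therefore, for every $Z'$,
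$$
\tl'(A(Z'))\leq J+\tl''(A(Z'[b])),
$$
where $\tl''$ is computed with $b_{J+1},b_{J+2},\ldots$. These vectors are independent standard gaussians, independent of $(J,b)$. Take $Z'=Z[a_1,\ldots,a_{N-1}]$. By \eqref{eq:IH} and Lemma \ref{lem:sampling},
$$
\Phi_{N-1}(Z)\leq\E\big[e^{\lambda J}\Phi_{N-1}(Z[b])\big]\leq(e/p_t)^{\kappa}K/t ,
$$
where $\kappa=C\lambda$. We choose $\lambda_0$ so that $\kappa\leq1/2$.

Let $m=\sup_{t>0}t(p_t/e)^\kappa$, so that $0<m\leq1$. Since $Z[a]\subset Z$, we have $\Phi_{N-1}(Z[a])\leq\Phi_{N-1}(Z)\leq K/m$. Together with \eqref{eq:IH}, and writing $h=\max\{f(g),m\}$, this gives
$$
\Phi_N(Z)=\E\,\Phi_{N-1}(Z[g])\leq K\,\E h^{-1}\leq K\,\frac{\E h\cdot\E h^{-1}}{Pr(\tau(Z)\leq N)} .
$$
The variable $\xi=\log(h/m)$ is nonnegative, and by the definition of $m$, $Pr(\xi\geq s)\leq e^{1-s/\kappa}$ for $s>0$. If $\xi'$ is an independent copy of $\xi$, then
\begin{align*}
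\E h\cdot\E h^{-1}&=\E\cosh(\xi-\xi')\leq1+2\E(\cosh\xi-1)\\
&\leq1+2e\int_0^\infty e^{-s/\kappa}\sinh s\,ds\leq1+8\kappa^2 .
\end{align*}
This completes the induction, with $C_1=8C^2$.
\endproof

In the linear case, the measurements $a_{N+1},a_{N+2},\ldots$ can serve as the sequence $(b_j)$. Markov's inequality with $\lambda=\min\{\lambda_0,t/(2C_1N)\}$ then gives the following.

\begin{Corollary}\label{cor:linear}
For every $\sigma$-compact $A\subset S^{n-1}$, every $N\geq0$ and every $t>0$,
$$
Pr(\tl(A)\leq N)\cdot Pr(\tl(A)\geq N+t)\leq\exp\big(-c_1\min\{t^2/N,t\}\big).
$$
\end{Corollary}

\begin{Remark}
The same proof applies to the first $N$ for which ${\rm span}(a_1,\ldots,a_N)$ belongs to ${\cal P}$, where ${\cal P}$ is any nonempty Borel family of subspaces that is closed under enlargement. One replaces $Z[a]$ by $\{W:W+\R a\in{\cal P}\}$. Thus every monotone property of subspaces of $\R^n$ has a threshold window of length $O(\sqrt{N_0})$.
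\end{Remark}

\section{Proof of Theorem A}\label{sec:A}

\subsection{The upper estimate}

\begin{Lemma}\label{lem:piece}
For every compact $E\subset S^{n-1}$ and every $k\geq1$,
$$
Pr(\tl(E)>k)\leq\big(Cw(E)/\sqrt k\big)^k .
$$
\end{Lemma}

\proof
The claim is clear if $E$ has at most one point. Otherwise, by (F1), $E$ is covered by at most $e^k$ balls centred in $E$, of radius $r=Cw(E)/\sqrt k$. We may assume that $r\leq1$, since the claim is trivial if $r>1$.

Let $y$ be one of the centres, let $P$ be the orthogonal projection onto $y^\perp$, and let $\Gamma$ be a $k\times n$ gaussian matrix. Put $S=\sup\{\|\Gamma Px\|_2:x\in E\cap B(y,r)\}$. For $x$ in this set $\inr{x,y}\geq1/2$, so $\Gamma x=0$ implies that $\|\Gamma y\|_2\leq2S$. The variables $\Gamma y$ and $S$ are independent, and by (F2) and (F3), $(\E S^k)^{1/k}\leq Cw(E)$. Bounding the gaussian density by its maximum,
$$
Pr(\|\Gamma y\|_2\leq2S)\leq\E\big(2S\sqrt{e/k}\big)^k\leq\big(Cw(E)/\sqrt k\big)^k .
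$$
It remains to sum over the centres.
\endproof

Let $A=A(Z)$ and $M=2D(A)$. Every compact subset of $A$ has a cover that satisfies \eqref{eq:cover}, and the pieces may be taken to be closed. For $k\geq M$, summing Lemma \ref{lem:piece} over the pieces and exhausting $A$ by compact sets gives
$$
Pr(\tl(A)>k)\leq(CM/k)^{k/2}.
$$
If a pair $(u,v)$ is compatible with $2k$ measurements, then $u$ or $v$ is orthogonal to $k$ of them. There are at most $4^k$ ways of choosing these, and so
\begin{equation}\label{eq:upper}
Pr(\tau(Z)>2k)\leq4^k(CM/k)^{k/2}\leq e^{-k}\qquad\mbox{for all integers } k\geq C_2D(A(Z)).
\end{equation}
This proves the first part of Theorem A, and the upper bound on $N_0(Z)$.

\subsection{Spread measures}

\begin{Lemma}\label{lem:spread}
There is an absolute constant $K_0$ for which the following holds. Let $A\subset S^{n-1}$ be compact, let $M\geq1$ and assume that $D(A)>K_0M$. Then for every $\eta>0$ there are a finite set $F\subset A$ and a probability measure $\mu$ on $F$ for which
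\begin{equation}\label{eq:spread}
\mu(E)\leq\left(\frac{w(E)}{\sqrt M}+\eta\right)^M\qquad\mbox{for every nonempty } E\subset F.
\end{equation}
\end{Lemma}

\proof
We begin with a rounding argument. Suppose that ${\bf E}$ is a random subset of a finite set, that ${\bf E}$ is always empty or satisfies $w({\bf E})\leq W$, and that $Pr(x\in{\bf E})\geq e^{-h}$ for every $x$ in some set $F'$. Here $W,h>0$. We claim that $F'$ is covered by at most $e^{2h}$ sets of mean-width at most $CW$.

By (F1), ${\bf E}$ splits into at most $e^h$ pieces of diameter at most $r=CW/\sqrt h$. Let ${\bf E}'$ be one of them, chosen uniformly, so that $Pr(x\in{\bf E}')\geq e^{-2h}$ for $x\in F'$. Two points at distance greater than $r$ are never both in ${\bf E}'$. Hence $F'$ is covered by at most $e^{2h}$ sets of the form $S=F'\cap B(y,r)$. For such a set and $\lambda>0$,
$$
e^{-2h}\max_{x\in S}e^{\lambda\inr{g,x-y}}\leq\E_{{\bf E}'}\max_{x\in{\bf E}'\cap S}e^{\lambda\inr{g,x-y}},
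$$
where an empty maximum is zero. By (F2), the expectation of the right-hand side is at most $\exp(\lambda W+\lambda^2r^2/2)$. Jensen's inequality with $\lambda=2\sqrt h/r$ gives $w(S)\leq W+2r\sqrt h\leq CW$, as claimed.

Now let $F$ be a finite $\eta\sqrt{M/n}$-net in $A$, and put $s_E=w(E)/\sqrt M+\eta$. If no probability measure satisfies \eqref{eq:spread}, linear programming duality gives weights $\lambda_E\geq0$ for which
$$
\sum_{E\ni x}\lambda_E\geq1\quad\mbox{for every } x\in F,\qquad\mbox{and}\qquad\sum_E\lambda_Es_E^M<1 .
$$
The sets with $s_E>2$ have total weight at most $1/2$. For $j\geq0$, let class $j$ consist of the sets with $2^{-j}<s_E\leq2^{1-j}$. Its total weight is at most $2^{jM}$.

Let $F_j$ be the set of points that receive weight at least $2^{-j-2}$ from class $j$. The sets $F_j$ cover $F$. Let ${\bf E}$ be equal to $E$ with probability $2^{-jM}\lambda_E$ for $E$ in class $j$, and empty with the remaining probability. The claim, with $W=2^{1-j}\sqrt M$ and $h=2(j+1)M$, covers $F_j$ by at most $e^{4(j+1)M}$ sets of mean-width at most $C2^{-j}\sqrt M$.

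Replace each of these sets by its $\eta\sqrt{M/n}$-neighbourhood in $A$. This adds at most $\eta\sqrt M$ to its mean-width, and $\eta\leq2^{1-j}$ whenever class $j$ is nonempty. We obtain a cover of $A$ for which the sum in \eqref{eq:cover}, with $K_0M$ in place of $M$, is at most
$$
\sum_{j\geq0}e^{4(j+1)M}\big(C2^{-j}/\sqrt{K_0}\big)^{K_0M}\leq1,
$$
provided that $K_0$ is large enough. This contradicts $D(A)>K_0M$.
\endproof

\subsection{Two couplings}

The first lemma converts mean-width into correlation with a gaussian vector.

\begin{Lemma}\label{lem:argmax}
Let $\mu$ be a measure with finite nonempty support $S\subset B(y,r)$, and let $W>0$. There is a coupling of a random point $x$, distributed as $\mu/\mu(S)$, with a standard gaussian vector $g$, such that $v(x)=\E[g|x]$ satisfies
$$
\inr{v(x),x-y}\geq W\qquad\mbox{for } x\in S\setminus(E_1\cup E_2).
$$
Here $E_1$ is empty or $w(E_1)<2W$, and $\mu(E_2)\leq r\mu(S)/W$.
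\end{Lemma}

\proof
Start with the measure $\mu$. As long as the support of the current measure is nonempty and has mean-width at least $2W$, consider the law of the point that maximizes $\inr{g,\cdot}$ on that support, and subtract the largest multiple of this law that leaves a nonnegative measure. Every step removes a point from the support, so the process ends. Let $E_1$ be the support of the remainder.

Each subtracted law is coupled with $g$ by its definition, and we couple the remainder with $g$ independently. The mixture of these couplings has the required marginals. In each coupling of the first kind, $\inr{g,x-y}$ has mean at least $2W$ and, by (F2), variance at most $r^2$. Hence $\E(2W-\inr{g,x-y})_+\leq r$ in these couplings. The points outside $E_1$ receive no mass from the remainder, so by Jensen's inequality,
$$
\sum_{x\in S\setminus E_1}\mu(\{x\})\big(2W-\inr{v(x),x-y}\big)_+\leq r\mu(S).
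$$
The lemma follows from Markov's inequality.
\endproof

Call a random vector $V\in\R^d$ {\it dominated} if $\E\varphi(V)\leq\E\varphi(g)$ for every convex function $\varphi$ on $\R^d$. A dominated vector is centred. The zero vector is dominated, and so is a convex combination of dominated vectors, whatever their joint law.

The second lemma makes a multiple of a dominated vector the conditional mean of a gaussian vector, with controlled conditional fluctuations. The entropic coupling in its proof appears in the work of Hua, Song and Tudose on Talagrand's convexity problem \cite{HST}, and the third assertion is a hypercontractive estimate of the kind used in \cite{BM}.

For a discrete random variable $\zeta$, we write $P(\zeta)$ and $P(\zeta|\Gamma)$ for its probability mass function and its conditional mass function given $\Gamma$, both evaluated at the realized value of $\zeta$.

\begin{Lemma}\label{lem:coupling}
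Let $z$ be a random variable with finitely many values, let $V=V_z\in\R^d$ be dominated, and let $0<\alpha\leq1/2$. There is a coupling of $z$ with a standard gaussian vector $\Gamma\in\R^d$ for which
\begin{description}
\item{1.} $\E[\Gamma|z]=\alpha V/2$;
\item{2.} ${\rm Cov}(\Gamma|z)\preceq I$;
\item{3.} for every function $\zeta$ of $z$ and every $t>0$, the inequality $P(\zeta|\Gamma)\leq tP(\zeta)^{1-2\alpha^2}$ holds with probability at least $1-1/t$.
\end{description}
\end{Lemma}

\proof
Let $p_i=Pr(z=i)>0$. For a family $\ell=(\ell_i)$ of affine functions on $\R^d$, set
$$
\Psi(\ell)=\E\log\sum_ip_ie^{\ell_i(g)}-\sum_ip_i\ell_i(V_i/2).
$$
Since $\E V=0$, adding the same affine function to every $\ell_i$ does not change $\Psi$. We may therefore restrict to families with $\sum_ip_i\ell_i=0$. For such a family, domination gives
$$
\sum_ip_i\ell_i(V_i/2)=\frac12\sum_ip_i\ell_i(V_i)\leq\frac12\E\max_i\ell_i(g),
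$$
and thus $\Psi(\ell)\geq\frac12\E\max_i\ell_i(g)+\min_i\log p_i$. On these families, $\E\max_i\ell_i(g)$ is continuous, positively homogeneous, and positive unless $\ell=0$. Hence $\Psi$ attains its minimum.

At a minimizer, put $q_i=p_ie^{\ell_i}/\sum_jp_je^{\ell_j}$. The first-order conditions are
$$
\E q_i(g)=p_i\qquad\mbox{and}\qquad\E[q_i(g)g]=p_iV_i/2 .
$$
Couple $z$ with a standard gaussian vector $\Gamma_0$ by setting $Pr(z=i|\Gamma_0)=q_i(\Gamma_0)$. Then $\E[\Gamma_0|z]=V/2$. Each $q_i$ is log-concave, so ${\rm Cov}(\Gamma_0|z)\preceq I$ by (F5).

Let $\Gamma=\alpha\Gamma_0+\sqrt{1-\alpha^2}\,\Gamma'$, where $\Gamma'$ is an independent standard gaussian vector. The first two assertions are immediate. For a value $j$ of $\zeta$, apply (F4) with $\rho=\alpha^2$ to the function $Pr(\zeta=j|\Gamma_0)$. This gives
$$
\E\,Pr(\zeta=j|\Gamma)^2\leq Pr(\zeta=j)^{2/(1+\alpha^2)}\leq Pr(\zeta=j)^{2-2\alpha^2}.
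$$
Summing over $j$, we get $\E\big[P(\zeta|\Gamma)/P(\zeta)^{1-2\alpha^2}\big]\leq1$, and the third assertion follows from Markov's inequality.
\endproof

\subsection{The lower estimate}

We first show that a random subspace meets $A$ with a probability that decays at an arbitrarily slow exponential rate. Corollary \ref{cor:linear} will then raise this to a high probability.

\begin{Theorem}\label{thm:hit}
For every $0<\eps\leq1/2$ there is a constant $K(\eps)$ for which the following holds. If $N\geq1$, $A\subset S^{n-1}$ is compact and $D(A)>K(\eps)N$, then
$$
Pr(\tl(A)>N)\geq\frac1{48}\exp(-\eps^2N).
$$
\end{Theorem}

\proof
Set
$$
\alpha=\eps/5,\qquad\beta=\alpha/2,\qquad Q=240/\eps,\qquad L=2Q/\beta .
$$
Let $\delta\leq\min\{\beta,1/(4Q)\}$ be a small positive number, depending only on $\eps$. Let $m=K_1N$, where $K_1\geq400$ is a large integer depending only on $\eps$ and $\delta$. Put $M=64L^2m$ and $K(\eps)=64K_0L^2K_1$.

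Fix an integer $k_1\geq1$, which will tend to infinity at the end, and put $s_k=\delta^k$. Let $F$ and $\mu$ be given by Lemma \ref{lem:spread} with $\eta=s_{k_1}$. We may assume that $F$ is the support of $\mu$. Let $x$ be distributed according to $\mu$.

\vskip0.3cm
\noindent{\bf Step 1: cells and regular points.}
Let $1\leq k\leq k_1$ and write $s=s_k$. A point $y\in F$ is {\it heavy at level $k$} if $\mu(B(y,s^5))\geq s^{m/4}$, and {\it light} otherwise. Choose a maximal set of heavy points whose mutual distances exceed $2s^5$, and call them centres. There are at most $s^{-m/4}$ centres. Assign to each heavy point $y$ a centre $\pi_k(y)$ within distance $2s^5$. This divides the heavy points into cells. Put $W_k=s\sqrt m$.

At level $0$, every point is heavy, the only cell is $F$, $\pi_0=0$ and $W_0=L\sqrt m$.

At each level, apply Lemma \ref{lem:argmax} to every cell with $W=W_k$, and use the independent coupling on the light points. This couples $x$ with a standard gaussian vector $g_k$ that is independent of the cell of $x$. Let $v_k(x)=\E[g_k|x]$. A heavy point $y$ is {\it regular at level $k$} if $\inr{v_k(y),y-\pi_k(y)}\geq W_k$.

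By Lemma \ref{lem:argmax} and \eqref{eq:spread}, for $k\geq1$ the heavy points that are not regular have measure at most
\begin{equation}\label{eq:irregular}
s^{-m/4}(3s)^M+2s^4\leq2s .
\end{equation}
At level $0$, their measure is at most $2^{-M}+1/(L\sqrt m)\leq1/20$.

For a regular point $y$, let $u_k(y)$ be the multiple of $v_k(y)$ that satisfies
\begin{equation}\label{eq:u}
\inr{u_k(y),y-\pi_k(y)}=W_k .
\end{equation}
The multiplier belongs to $(0,1]$. For all other points put $u_k(y)=0$. Since $g_k$ is independent of the cell of $x$ and $\|\pi_k\|_2\leq1$,
\begin{equation}\label{eq:u-bound}
\E|\inr{u_k(x),x}|\leq W_k+1 .
\end{equation}

\vskip0.3cm
\noindent{\bf Step 2: the gaussian matrix.}
Let $\theta_0,\ldots,\theta_{k_1}\in\R^m$ be independent of each other, of $x$ and of the $g_k$. The vector $\sqrt m\,\theta_0$ is uniform on $\{-1,1\}^m$. For $k\geq1$, the coordinates of $\sqrt m\,\theta_k$ are independent and uniform on a finite symmetric grid in $[-1,1]$. The grid is so fine that every interval of length $t\geq s_{k_1}^2$ has probability at most $t$. Put $z=(x,\theta_0,\ldots,\theta_{k_1})$ and define the $m\times n$ matrix
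$$
V=\frac12\theta_0u_0(x)^\top+\sum_{k=1}^{k_1}s_k\theta_ku_k(x)^\top .
$$

This matrix is dominated. Indeed, for a convex function $\varphi$,
$$
\E\varphi(\theta_ku_k(x)^\top)\leq\E\varphi(\theta_kv_k(x)^\top)\leq\E\varphi(\theta_kg_k^\top).
$$
The first inequality holds because $\theta_k$ is symmetric and $t\mapsto\varphi(tU)+\varphi(-tU)$ is nondecreasing for $t\geq0$. The second is Jensen's inequality. If $\|\theta\|_2\leq1$ and $\Gamma'$ is an independent gaussian matrix, then $\theta g^\top+(I-\theta\theta^\top)^{1/2}\Gamma'$ is a gaussian matrix. So $\theta_kg_k^\top$ is dominated, again by Jensen's inequality. Finally, $\frac12+\sum_ks_k\leq1$.

Lemma \ref{lem:coupling} now couples $z$ with an $m\times n$ gaussian matrix $\Gamma$ for which $\E[\Gamma|z]=\beta V$. By its second assertion, for every vector $y$ that is a function of $z$,
\begin{equation}\label{eq:noise}
\E\big[\|(\Gamma-\beta V)y\|_2^2\,\big|\,z\big]\leq m\|y\|_2^2 .
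\end{equation}
Let $H$ be an $m\times n$ gaussian matrix, independent of $(z,\Gamma)$. Let $G$ be the $2m\times n$ gaussian matrix with blocks $\Gamma$ and $H$, and put $Y=Gx$.

\vskip0.3cm
\noindent{\bf Step 3: a good event.}
For $k\geq1$ and $s=s_k$ we define two labels, using the standard tilings of $\R^m$ by cubes.

If $x$ is regular at level $k$, let $\zeta_k$ be the cube of side $s^4$ that contains $\beta V(x-\pi_k(x))$. Otherwise, give $\zeta_k$ a special value. Condition on a regular $x$ and on the $\theta_j$ with $j\neq k$. By \eqref{eq:u}, the vector $\beta V(x-\pi_k(x))$ is then a fixed translate of $\beta s^2\sqrt m\,\theta_k$. Hence, for every cube,
\begin{equation}\label{eq:prior}
Pr(\zeta_k\mbox{ is equal to this cube})\leq(s^2/\beta)^m\leq s^m .
\end{equation}

Let $\zeta_k'$ be the cube of side $s^7$ that contains $Hx$. For a fixed $H$ it is a function of $z$. Two points at distance greater than $s^5$ are mapped by $H$ to the same cube with probability at most $s^{2m}$. So if $x$ is light,
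\begin{equation}\label{eq:prior-light}
\E\big[P(\zeta_k'|H)\,\big|\,x\big]\leq s^{m/4}+s^{2m}\leq2s^{m/4}.
\end{equation}

Let $\Omega_0$ be the event on which all of the following hold, with (c) and (d) required for every $1\leq k\leq k_1$.
\begin{description}
\item{(a)} $\|Y-Q\sqrt m\,(\theta_0,0)\|_2\leq60\sqrt m$.
\item{(b)} $P(\theta_0|G)\leq20\cdot2^{-m(1-2\alpha^2)}$.
\item{(c)} If $x$ is heavy at level $k$, then it is regular,
$$
\|(\Gamma-\beta V)(x-\pi_k(x))\|_2\leq2s_k^4\sqrt m\qquad\mbox{and}\qquad P(\zeta_k|G)\leq s_k^{m/2-1}.
$$
\item{(d)} If $x$ is light at level $k$, then $P(\zeta'_k|G)\leq s_k^{m/8-2}$.
\end{description}

We claim that $Pr(\Omega_0)\geq3/4$. If $x$ is regular at level $0$, the vector in (a) is
$$
\Big(\beta\sum_{k\geq1}s_k\inr{u_k(x),x}\theta_k+(\Gamma-\beta V)x,\ Hx\Big).
$$
By \eqref{eq:u-bound} and \eqref{eq:noise}, this vector has expected norm at most $3\sqrt m$. Thus (a) fails with probability at most $1/10$. By Lemma \ref{lem:coupling}, (b) fails with probability at most $1/20$.

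The three requirements in (c) fail with probabilities at most $2s_k$, $s_k^2$ and $s_k$. This follows from \eqref{eq:irregular}, from \eqref{eq:noise}, and from \eqref{eq:prior} together with Lemma \ref{lem:coupling}, because $1-2\alpha^2\geq1/2$.

For (d), by \eqref{eq:prior-light}, the probability that $x$ is light and $P(\zeta_k'|H)>s_k^{m/4-1}$ is at most $2s_k$. Lemma \ref{lem:coupling}, applied for each fixed $H$, gives $P(\zeta_k'|G)\leq s_k^{-1}P(\zeta_k'|H)^{1/2}$ outside an event of probability $s_k$. Since $7\sum_ks_k\leq1/10$, the claim follows.

\vskip0.3cm
\noindent{\bf Step 4: the direction of $Y$ is spread out.}
Fix $G$. On $\Omega_0$ we have $0<\|Y\|_2\leq2Q\sqrt m$, and $Y/\|Y\|_2$ is within $\eps/2$ of $(\theta_0,0)$. Define a measure on $S^{2m-1}$ by
$$
\nu(\cdot)=Pr\big(\Omega_0,\ Y/\|Y\|_2\in\cdot\ \big|\,G\big).
$$
Its total mass $|\nu|$ is at least $1/2$ for a set of matrices $G$ of probability at least $1/2$.

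Let $e\in S^{2m-1}$. By Hoeffding's inequality, at most $2^{m+1}\exp(-\eps^2m/8)$ values of $\theta_0$ satisfy $|\inr{(\theta_0,0),e}|\geq\eps/2$. So by (b),
\begin{equation}\label{eq:top}
\nu\{e':|\inr{e,e'}|\geq\eps\}\leq40\cdot2^{2\alpha^2m}e^{-\eps^2m/8}\leq40e^{-\eps^2m/16}.
\end{equation}

Next, let $s=s_k$ and $y=(y_1,y_2)\in\R^m\times\R^m$. Suppose that $\Omega_0$ holds and that $\|Y-y\|_2\leq s^7\sqrt m$. By comparing volumes, a ball of radius $3t\sqrt m$ in $\R^m$ meets at most $17^m$ cubes of side $t$.

If $x$ is light, then $Hx$ is within $s^7\sqrt m$ of $y_2$, so $\zeta_k'$ is one of at most $17^m$ cubes. If $x$ is heavy, then by (c) the vector $\beta V(x-\pi_k(x))$ is within $3s^4\sqrt m$ of $y_1-\Gamma\pi_k(x)$. There are at most $s^{-m/4}$ centres, so $\zeta_k$ is one of at most $17^ms^{-m/4}$ cubes. In both cases the list of cubes depends only on $G$ and $y$. By (c) and (d),
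$$
Pr\big(\Omega_0,\ \|Y-y\|_2\leq s^7\sqrt m\ \big|\,G\big)\leq17^m\big(s^{m/8-2}+s^{m/4-1}\big)\leq s^{m/10},
$$
since $m\geq400$ and $\delta$ is small.

Put $d(e,e')=(1-\inr{e,e'}^2)^{1/2}$. If $\Omega_0$ holds and $d(e,Y/\|Y\|_2)\leq s^8$, then $Y$ is within $s^7\sqrt m/2$ of the segment $\{te:|t|\leq2Q\sqrt m\}$. It is therefore within $s^7\sqrt m$ of one of at most $s^{-9}$ fixed points on that segment. Hence
\begin{equation}\label{eq:fine}
\nu\{e':d(e,e')\leq s_k^8\}\leq s_k^{m/10-9}\leq s_k^{m/20}\qquad\mbox{for } 1\leq k\leq k_1 .
\end{equation}

\vskip0.3cm
\noindent{\bf Step 5: the second moment.}
Fix $G$ for which $|\nu|\geq1/2$, and let $\Pi$ be an independent $N\times2m$ gaussian matrix. Put $\omega=s_{k_1}^8$ and
$$
\phi(y)=(1+\omega^{-2})^{N/2}\exp\left(-\frac{\|y\|_2^2}{2\omega^2}\right),\qquad X=\int\phi(\Pi e)\,d\nu(e).
$$
A gaussian integration gives $\E\phi(\Pi e)=1$ and
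$$
\E\phi(\Pi e)\phi(\Pi e')=\left(1-\frac{\inr{e,e'}^2}{(1+\omega^2)^2}\right)^{-N/2}\leq\min\left\{d(e,e'),\frac{\omega}{\sqrt2}\right\}^{-N}.
$$
This quantity is at most $e^{\eps^2N}$ if $|\inr{e,e'}|\leq\eps$, and at most $\delta^{-8N}$ if $d(e,e')>\delta^8$. Otherwise it is at most $s_k^{-16N}$, where $k\leq k_1$ is the largest index for which $d(e,e')\leq s_k^8$. By \eqref{eq:top} and \eqref{eq:fine},
$$
\E X^2\leq|\nu|\Big(e^{\eps^2N}+40\delta^{-8N}e^{-\eps^2m/16}+\sum_{k\geq1}s_k^{m/20-16N}\Big)\leq3|\nu|e^{\eps^2N},
$$
provided that $K_1$ is large enough. As $\E X=|\nu|\geq1/2$, the Paley--Zygmund inequality shows that $X\geq1/4$ with probability at least $e^{-\eps^2N}/24$.

If $X\geq1/4$, then $\phi(\Pi e)\geq1/4$ for some $e$ in the support of $\nu$. Every such $e$ has the form $Gy/\|Gy\|_2$, where $y\in A$ and $\|Gy\|_2\leq2Q\sqrt m$. Thus, with probability at least $e^{-\eps^2N}/48$ with respect to $(G,\Pi)$,
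$$
\min_{y\in A}\|\Pi Gy\|_2\leq2Q\sqrt m\,\omega\big(2\log4+N\log(1+\omega^{-2})\big)^{1/2}.
$$
The law of $(G,\Pi)$ does not depend on $k_1$, and the right-hand side tends to zero as $k_1\to\infty$. Since $A$ is compact, $\ker(\Pi G)$ meets $A$ with probability at least $e^{-\eps^2N}/48$. Finally, $(\Pi\Pi^\top)^{-1/2}\Pi G$ is an $N\times n$ gaussian matrix with the same kernel.
\endproof

We can now complete the proof of Theorem A. Let $A=A(Z)$, and let $N_1\geq1$ be the smallest integer for which $Pr(\tl(A)\leq N_1)\geq1/2$. By Corollary \ref{cor:linear},
$$
Pr(\tl(A)>N)\leq2\exp(-c_1N/2)\qquad\mbox{for } N\geq2N_1 .
$$
Take $\eps=\min\{1/2,\sqrt{c_1}/2\}$ and $N=K_2N_1$, where $K_2\geq2$ is a fixed integer with $\exp(c_1K_2/4)>96$. Then the conclusion of Theorem \ref{thm:hit} fails for every compact subset of $A$. Therefore
\begin{equation}\label{eq:lower}
D(A)\leq C_3N_1 .
\end{equation}

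Since $\tau(Z)\geq\tl(A)$, it follows that $N_0(Z)\geq N_1\geq D(A)/C_3$. If $N\leq D(A)/(2C_3)$, then $N\leq N_1/2$. Also, $Pr(\tl(A)\geq N_1)\geq1/2$. Corollary \ref{cor:linear} with $t=N_1-N$ gives
$$
Pr(\tau(Z)\leq N)\leq2\exp(-c_1N_1/2)\leq2\exp(-cD(A)),
$$
which is the second part of Theorem A.
\endproof

\noindent{\bf Proof of Corollary \ref{cor:ERM}.}\ \ The sets $T_R(x_0)$ decrease as $R$ increases. If $R>\rho(cN)$, the first part of Theorem A gives $Pr(\Delta_N>R)\leq e^{-N/4}$. If $0\leq R<\rho(CN)$, the second part gives $Pr(\Delta_N\leq R)\leq2e^{-cN}$. Let $R$ tend to the respective endpoints.
\endproof

\section{Proof of Theorem B}\label{sec:B}

Theorem \ref{thm:induction} controls the number of additional linear measurements that are needed after time $N$. The results of Section \ref{sec:A} show that quadratic measurements do the same work at the cost of a constant factor. More precisely, there is an absolute constant $c_2>0$ for which, for every $Z'$ and every $0<\lambda\leq1$,
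\begin{equation}\label{eq:comparison}
\E\exp\big(c_2\lambda\tau(Z')\big)\leq8\,\E\exp\big(\lambda\tl(A(Z'))\big).
\end{equation}

This is clear if $Z'$ is empty. Otherwise, let $N_1$ be defined for $A(Z')$ as in \eqref{eq:lower}, and put $k_0=\lceil C_2C_3N_1\rceil$. By \eqref{eq:upper} and \eqref{eq:lower}, $Pr(\tau(Z')>2k)\leq e^{-k}$ for $k\geq k_0$. Choose an absolute constant $c_2\leq1/4$ so that $2c_2k_0\leq N_1$. Then
$$
\E e^{c_2\lambda\tau(Z')}\leq e^{2c_2\lambda k_0}+\sum_{k\geq k_0}e^{(k+1)/2}e^{-k}\leq4e^{\lambda N_1}.
$$
Since $Pr(\tl(A(Z'))\geq N_1)\geq1/2$, this proves \eqref{eq:comparison}.

Now condition on $a_1,\ldots,a_N$ and let $Z'=Z[a_1,\ldots,a_N]$. The variable $(\tau(Z)-N)_+$ is $\tau(Z')$ computed with $a_{N+1},a_{N+2},\ldots$. By \eqref{eq:comparison} and Theorem \ref{thm:induction}, for $0<\lambda\leq\lambda_0$,
$$
Pr(\tau(Z)\leq N)\cdot\E\exp\big(c_2\lambda(\tau(Z)-N)_+\big)\leq8\exp(C_1\lambda^2N).
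$$
Apply Markov's inequality with $\lambda=\min\{\lambda_0,c_2t/(2C_1N)\}$. This gives
$$
Pr(\tau(Z)\leq N)\cdot Pr(\tau(Z)\geq N+t)\leq8\exp\big(-c\min\{t^2/N,t\}\big).
$$
Both $Pr(\tau(Z)\leq N_0)$ and $Pr(\tau(Z)\geq N_0)$ are at least $1/2$, and it suffices to consider integer values of $t$. The choice $N=N_0$ bounds the upper tail, and the choice $N=N_0-t$, for $t\leq N_0$, bounds the lower tail.
\endproof

\section{Examples}\label{sec:examples}

The first two examples are classical. They show that the window in Theorem B is optimal, and that the width dimension reduces to each of the two known criteria when that criterion is the right one. In the third example both criteria give the wrong order.

\subsection{The positive orthant}

Let $T=[0,\infty)^n$ and $x_0=0$, and consider exact recovery. Then $\tau$ is the first $N$ for which the origin lies outside the convex hull of the columns of an $N\times n$ gaussian matrix. By Wendel's theorem \cite{Wen}, $\tau-1$ has the binomial distribution with parameters $n-1$ and $1/2$. Thus $N_0\sim n$, which is the order of the squared mean-width, and the fluctuations of $\tau$ are of order $\sqrt{N_0}$.

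\subsection{Sparse vectors}

Let $T$ be the set of $d$-sparse vectors, and consider injectivity on $T$ up to sign. The set $A(Z)$ lies in a finite union of spheres of dimension at most $2d-1$, so $D(A(Z))\leq2d$. It contains the unit sphere of a $d$-dimensional subspace, so $\tau(Z)\geq d$. Hence $N_0\sim D(A(Z))\sim d$, in agreement with the algebraic results of \cite{WX}. The mean-width criterion asks for $d\log(en/d)$ measurements.

\subsection{A union of clusters}

Let $P\subset S^{n-1}$ be a $1$-separated set of cardinality $e^h$, let $0<r\leq1/4$, and let $A$ consist of the points of the sphere within distance $r$ of $P$. Assume that $1\leq r^2n\leq h\leq n$. Then $w(A)^2\sim h$ and $\dim_HA=n-1$. We claim that
$$
D(A)\sim M_*:=\frac{h}{\log\big(eh/(r^2n)\big)} .
$$

Each of the $e^h$ caps that form $A$ has mean-width at most $r\sqrt n$, and these caps satisfy \eqref{eq:cover} for $M=4M_*$. This gives the upper bound.

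For the lower bound, let $M=cM_*$. We may assume that $M\geq1$, and $M\leq n-1$ if $c$ is small. Each cap projects onto a ball of radius comparable to $r$ in the hyperplane orthogonal to its centre. Let $\mu$ give mass $e^{-h}$ to each cap, distributed as the lift of the uniform measure on that ball.

Let $E\subset A$ be closed, with $w(E)\leq\sqrt M$. By (F1), $E$ meets at most $e^{CM}$ caps. By Urysohn's inequality, which bounds volume by mean-width, $E$ occupies a proportion of at most $\min\{1,Cw(E)/(r\sqrt n)\}^{n-1}$ of each cap. Therefore
$$
\mu(E)\leq e^{-h}\left(\frac{C\sqrt M}{r\sqrt n}\right)^M\left(\frac{w(E)}{\sqrt M}\right)^M\leq\frac12\left(\frac{w(E)}{\sqrt M}\right)^M,
$$
if $c$ is small enough. The pieces of a cover satisfying \eqref{eq:cover} would then have total measure at most $1/2$, which is impossible. Hence $D(A)\geq M$.

By Theorems A and B, the number of gaussian hyperplanes needed to exclude $A$ is of order $M_*$, with fluctuations $O(\sqrt{M_*})$. As $r^2n$ increases from $1$ to $h$, the threshold moves from $h/\log(eh)$ to $h$, while the Hausdorff dimension and the order of the mean-width remain unchanged.

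\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. {\it Inf. Inference} 3, 224--294, 2014.

\bibitem{BM} A. Bogdanov and E. Mossel. On extracting common random bits from correlated sources. {\it IEEE Trans. Inform. Theory} 57, 6351--6355, 2011.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\it J. Funct. Anal.} 22, 366--389, 1976.

\bibitem{EM} Y. C. Eldar and S. Mendelson. Phase retrieval: stability and recovery guarantees. {\it Appl. Comput. Harmon. Anal.} 36, 473--494, 2014.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park. Thresholds versus fractional expectation-thresholds. {\it Ann. of Math.} 194, 475--495, 2021.

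\bibitem{Gor} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In {\it Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, 84--106. Springer, 1988.

\bibitem{HST} D. M. Hua, A. Song and S. Tudose. On Talagrand's convexity conjecture. Preprint, 2026.

\bibitem{KR} B. Klartag and O. Regev. Quantum one-way communication can be exponentially stronger than classical communication. In {\it Proc. 43rd ACM STOC}, 31--40, 2011.

\bibitem{LM} G. Lecu\'e and S. Mendelson. Minimax rate of convergence and the performance of ERM in phase recovery. arXiv preprint, 2013.

\bibitem{LT} M. Ledoux and M. Talagrand. {\it Probability in Banach Spaces}. Springer, 1991.

\bibitem{Mat} P. Mattila. {\it Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Men} S. Mendelson. ``Local'' vs.\ ``global'' parameters: breaking the Gaussian complexity barrier. {\it Ann. Statist.} 45, 1835--1862, 2017.

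\bibitem{Nel} E. Nelson. The free Markoff field. {\it J. Funct. Anal.} 12, 211--227, 1973.

\bibitem{OT} S. Oymak and J. A. Tropp. Universality laws for randomized dimension reduction, with applications. {\it Inf. Inference} 7, 337--446, 2018.

\bibitem{RT} E. Riegler and G. Taub\"ock. Almost lossless analog compression without phase information. In {\it Proc. IEEE ISIT}, 2015.

\bibitem{Sto} M. Stojnic. Meshes that trap random subspaces. arXiv preprint, 2013.

\bibitem{Tal} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. {\it Publ. Math. IH\'ES} 81, 73--205, 1995.

\bibitem{Ver} R. Vershynin. {\it High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{WX} Y. Wang and Z. Xu. Phase retrieval for sparse signals. {\it Appl. Comput. Harmon. Anal.} 37, 531--544, 2014.

\bibitem{Wen} J. G. Wendel. A problem in geometric probability. {\it Math. Scand.} 11, 109--111, 1962.

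\end{thebibliography}
\end{footnotesize}

\end{document}
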